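\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prp}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\d{\,\mathrm d}
\def\p{\partial}
\def\e{\varepsilon}
\def\w{\boldsymbol w}
\def\H{\boldsymbol H}
\def\m{\mathsf m}
\def\T{\mathsf T}
\def\L{\mathscr L}
\def\Y{\mathbb Y_a^0}
\def\1{\mathbf 1}
\def\Re{\operatorname{Re}}
\def\dist{\operatorname{dist}}
\newcommand{\vertiii}[1]{|\!|\!|#1|\!|\!|}

\title[Optimal relaxation for the 1D dissipative Boltzmann equation]{Optimal Sobolev relaxation and the $L^1$ spectrum of the 1D dissipative Boltzmann equation with Maxwell interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

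\begin{abstract}
We determine all the exponents for which solutions of the 1D dissipative Boltzmann equation with Maxwell interactions satisfy a relaxation estimate in $H^\ell$. No pointwise decay of the Fourier transform is assumed, and any moment of order larger than two suffices. The contribution of the initial Sobolev norm is damped at the rate $\frac98+\frac\ell4$ up to a threshold $1.369\ldots$, which is fixed by the height of random binary search trees. For the linearised operator in weighted $L^1$ spaces, we prove the spectral gap estimate at its endpoint and compute the whole spectrum, including all eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

This work concerns the speed at which a one-dimensional gas of inelastic Maxwell particles approaches its self-similar profile. Alonso, Bagland, Ca\~nizo, Lods and Throm \cite{ABCLT} proved exponential relaxation in Sobolev spaces and a spectral gap in weighted $L^1$ spaces, and used these results in \cite{ABCLT2} to treat moderately hard potentials. We give the optimal form of both statements.

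\subsection{The model in self-similar variables}
Two particles with velocities $x,y$ both leave a collision with velocity $(x+y)/2$. After the rescaling which keeps the energy constant, the velocity distribution solves
\begin{equation}\label{eq:g}
\p_tg=-\tfrac14\p_x(xg)+2(g*g)(2x)-g,\qquad g(0)=g_0 .
\end{equation}
We always assume that
\begin{equation}\label{eq:norm}
g_0\ge0,\qquad \int_\R g_0\d x=1,\qquad\int_\R xg_0\d x=0,\qquad\int_\R x^2g_0\d x=1 .
\end{equation}
These conditions are preserved in time. The only steady state satisfying them \cite{BMP,BC} and its Fourier transform are
\[
\H(x)=\frac{2}{\pi(1+x^2)^2},\qquad \Phi(\xi)=(1+|\xi|)e^{-|\xi|}.
\]

\subsection{Notations}
We mostly follow \cite{ABCLT}. Thus $\widehat f(\xi)=\int f(x)e^{-ix\xi}\d x$, $\w_a(x)=(1+|x|)^a$, $\|f\|_{L^1(\w_a)}=\int|f|\w_a\d x$, and
\[
\|f\|_{H^\ell}^2=\int_\R(1+\xi^2)^\ell|\widehat f|^2\d\xi,\qquad
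\|f\|_{\dot H^\ell}^2=\int_\R|\xi|^{2\ell}|\widehat f|^2\d\xi,\qquad
\vertiii{\psi}_k=\sup_{\xi\ne0}\frac{|\psi(\xi)|}{|\xi|^k}.
\]
For $2<a<3$, let $\Y$ be the space of complex-valued $h\in L^1(\w_a)$ whose moments of order $0,1,2$ vanish. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\vertiii{\widehat h}_a\le |h|_a:=\int_\R|x|^a|h(x)|\d x,\qquad h\in\Y .
\end{equation}

The concave function
\[
\sigma_k=1-\frac k4-2^{1-k}
\]
vanishes at $k=2$ and $k=3$. Its maximum $0.0215\ldots$ is attained at $k_*=3+\log_2(\log2)=2.471\ldots$ We also set
\[
\gamma(x)=x\log\frac{2e}{x}-1,\qquad \nu_*=\frac12\Big(c_*\log2-\frac14\Big)=1.369\ldots,
\]
where $c_*=4.311\ldots$ is the larger zero of $\gamma$. This is Devroye's constant: a random binary search tree with $n$ nodes has height asymptotic to $c_*\log n$ \cite{Dev}.

\subsection{Main results}
We state first the results on \eqref{eq:g}, then those on its linearisation at $\H$.

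\subsubsection{Relaxation for the non-linear problem}
Decay at the rate $\sigma_k$ in the weak norm $\vertiii{\cdot}_k$ is classical \cite{PT,CT}. Strong convergence was obtained in \cite{FPTT} under a pointwise decay condition on $\widehat g_0$, following the work \cite{CCC} on weakly inelastic collisions in three dimensions. The closest result to ours is \cite[Theorem 1.4]{ABCLT}. It assumes that $g_0\in H^\ell$ and
\begin{equation}\label{eq:decay}
|\widehat g_0(\xi)|\le(1+c^2\xi^2)^{-\beta/2}\qquad\text{for some }\beta,c>0,
\end{equation}
and gives estimate \eqref{eq:main} below for $\frac52<k<3$ and $\nu=\sigma<\sigma_{k-1/2}$. The constant produced by its proof depends on $\beta$ and $c$. We remove \eqref{eq:decay} and find all admissible exponents.

\begin{theo}[\textit{\textbf{Optimal Sobolev relaxation}}]\label{theo:main}
Let $\ell\ge0$, $2<k<3$ and $0<\sigma\le\nu$. The following statements are equivalent.
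\begin{enumerate}
\item[(i)] For every $M>0$ there is $C>0$ such that
\begin{equation}\label{eq:main}
\|g(t)-\H\|_{H^\ell}\le C\Big(e^{-\nu t}\|g_0-\H\|_{H^\ell}+e^{-\sigma t}\|g_0-\H\|_{L^1(\w_k)}\Big)
\end{equation}
for all $t\ge0$ and all $g_0\in H^\ell$ satisfying \eqref{eq:norm} and $\|g_0-\H\|_{L^1(\w_k)}\le M$.
\item[(ii)] $\sigma\le\sigma_{\min(k,k_*)}$, $\ \nu\le\frac98+\frac\ell4\ $ and $\ \nu<\nu_*$.
\end{enumerate}
\end{theo}

In particular the rate $\sigma_{k_*}$ is attained with $k_*$ moments, whereas \cite{ABCLT} needs $k_*+\frac12$ moments to approach it. The exponent $\frac98+\frac\ell4$ comes from particles which have not yet collided. The threshold $\nu_*$ takes over for $\ell\ge4\nu_*-\frac92=0.976\ldots$ and is of arithmetic origin: a datum concentrated near a lattice stays concentrated near a lattice, whose mesh is determined by the longest chain of collisions.

The implication (ii)$\Rightarrow$(i) follows from a more precise statement, in which the constants do not depend on the datum.

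\begin{theo}[\textit{\textbf{Propagation and relaxation with universal constants}}]\label{theo:univ}
Let $\ell\ge0$ and let $g_0\in H^\ell$ satisfy \eqref{eq:norm}. Then $g(t)\to\H$ in $H^\ell$, and
\begin{equation}\label{eq:prop}
\|g(t)\|_{\dot H^\ell}\le C(\ell)\|g_0\|_{\dot H^\ell},\qquad t\ge0 .
\end{equation}
Assume moreover that $\delta=\vertiii{\widehat g_0-\Phi}_k<\infty$ for some $k\in(2,3)$, and put $t_0=\sigma_k^{-1}\log_+(20\delta)$. If $0<\nu\le\frac98+\frac\ell4$ and $\nu<\nu_*$, then
\begin{equation}\label{eq:univ}
\|g(t)-\H\|_{H^\ell}\le C(\ell,\nu)\Big(e^{-\nu(t-t_0)_+}\|g_0-\H\|_{H^\ell}+\delta e^{-\sigma_kt}\Big),\qquad t\ge0 .
\end{equation}
\end{theo}

A waiting time depending on the datum cannot be avoided (Remark \ref{rem:wait}). We do not study algebraic corrections to the two exponentials.

\subsubsection{Spectrum of the linearised problem}
On $\Y$, with $2<a<3$, the linearised operator is
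\[
\L h=-\tfrac14\p_x(xh)-h+4(h*\H)(2x),\qquad\mathscr D(\L)=\{h\in\Y:\p_x(xh)\in L^1(\w_a)\}.
\]
By \cite[Theorem 1.7]{ABCLT}, its semigroup $S(t)$ decays at every rate smaller than $\sigma_a$. The endpoint is in fact attained, and it is optimal.

\begin{theo}\label{theo:gap}
For $2<a<3$ there is $C_a$ such that
\[
e^{-\sigma_at}\le\|S(t)\|_{\Y\to\Y}\le C_ae^{-\sigma_at},\qquad t\ge0 .
\]
\end{theo}

To describe the spectrum, let $\chi(z)=\frac z4+2^{1-z}-1$, so that $\chi(k)=-\sigma_k$, and put
\[
\beta_a(\theta)=\theta-2^{3-a}(\log2)\sin\theta,\qquad
\lambda(\theta,y)=\frac a4-1+2^{1-a}\cos\theta+\frac{iy}{4\log2}.
\]
The curve $\Gamma_a=\chi(a+i\R)=\{\lambda(\theta,\beta_a(\theta)):\theta\in\R\}$ is a trochoid. It has loops exactly when $a<k_*$.

\begin{theo}[\textit{\textbf{The spectrum in $L^1(\w_a)$}}]\label{theo:spec}
Let $2<a<3$. The spectrum of $\L$ in $\Y$ is the closed region between the line $\Re\lambda=-1$ and $\Gamma_a$, loops included:
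\begin{multline*}
\Sigma_a=\big\{-1\le\Re\lambda\le\tfrac a4-1-2^{1-a}\big\}\\
\cup\big\{\lambda(\theta,y):0\le\theta\le\pi,\ \dist(y,2\pi\Z)\le|\beta_a(\theta)|\big\}.
\end{multline*}
The set of eigenvalues is the inside of the loops,
\[
\Pi_a=\big\{\lambda(\theta,y):0<\theta<\pi,\ \dist(y,2\pi\Z)<-\beta_a(\theta)\big\},
\]
and every eigenspace has dimension two. In particular $\L$ has eigenvalues if and only if $a<k_*$.
\end{theo}

The eigenfunctions are obtained from explicit series. For comparison, the hydrodynamic modes and some further modes of linearised inelastic Maxwell models were computed in \cite{BGM}.

\subsection{Organisation of the paper}
Section \ref{sec:tree} recalls the representation of solutions by random trees and proves \eqref{eq:prop}. Section \ref{sec:reg} contains the analysis of high frequencies and the proof of Theorem \ref{theo:univ}. Theorems \ref{theo:gap} and \ref{theo:spec} are proved in Section \ref{sec:lin}. In Section \ref{sec:opt} we complete the proof of Theorem \ref{theo:main} and extend the upper bounds with rate $\sigma_k$ to other restitution coefficients. Two facts on random trees are deferred to Appendix \ref{app}.

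\section{Uniform estimates in Fourier variables}\label{sec:tree}

We write $\varphi(t)=\widehat g(t)$ and $\psi(t)=\varphi(t)-\Phi$. Equation \eqref{eq:g} is understood in the form
\begin{equation}\label{eq:duh}
\varphi(t,\xi)=e^{-t}\varphi_0(e^{t/4}\xi)+\int_0^te^{-(t-\tau)}\varphi\big(\tau,\tfrac12e^{(t-\tau)/4}\xi\big)^2\d\tau .
\end{equation}
Let $\T_t$ be the Yule tree. It starts from a single leaf, and each leaf splits into two at rate one, independently of the others. We denote by $d_i$ the depth of the leaf $i$, by $D_t$ the largest depth, by $N_t$ the number of leaves and by $n_j(t)$ the number of leaves of depth $j$. The variable $N_t$ is geometric with mean $e^t$. With
\[
W_i=e^{t/4}2^{-d_i},\qquad V_t=\sum_iW_i^2,
\]
conditioning on the first split gives
\begin{equation}\label{eq:mom}
\E n_j(t)=e^{-t}\frac{(2t)^j}{j!},\qquad \E\sum_iW_i^k=e^{-\sigma_kt}.
\end{equation}
The same conditioning shows that
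\begin{equation}\label{eq:tree}
\varphi(t,\xi)=\E\prod_i\varphi_0(W_i\xi)
\end{equation}
solves \eqref{eq:duh}, and bounded solutions are unique by Gronwall's lemma. This representation goes back to McKean \cite{McK}; see \cite{BLM,BKM} for general collision rules.

We measure low frequencies with the norm
\[
[\psi]=\sup_{\xi\neq0}\frac{|\psi(\xi)|}{\xi^2+|\xi|^3}.
\]
The next lemma is a variant of the contraction estimates of \cite{PT,CT}.

\begin{lem}\label{lem:low}
The function $t\mapsto[\psi(t)]$ is non-increasing and tends to zero. Moreover $[\psi(t)]\le e^{-\sigma_kt}\vertiii{\psi_0}_k$ for $2<k<3$, and $\|\psi(t)\|_{L^\infty}\le e^t\|\psi_0\|_{L^\infty}$.
\end{lem}

\begin{proof}
Applying \eqref{eq:tree} to $\varphi$ and to $\Phi$ gives $|\psi(t,\xi)|\le\E\sum_i|\psi_0(W_i\xi)|$. The monotonicity and the two bounds follow from \eqref{eq:mom}, since $\sigma_2=\sigma_3=0$. For every $\e>0$, \eqref{eq:norm} implies $|\psi_0|\le\e\xi^2+C_\e|\xi|^{5/2}$. Hence $[\psi(t)]\le\e+C_\e e^{-\sigma_{5/2}t}$.
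\end{proof}

From now on $\ell\ge0$ is fixed, and
\[
\kappa=2\ell+1,\qquad \mathrm d\m=\xi^{2\ell}\d\xi\ \text{ on }(0,\infty),\qquad\|\cdot\|_{(p)}=\|\cdot\|_{L^p(\m)}.
\]
Thus $\m(cA)=c^\kappa\m(A)$, and $\|f\|_{\dot H^\ell}^2=2\|\widehat f\|_{(2)}^2$ for real $f$. To a characteristic function $\varphi$ we associate
\[
\rho(\xi)=\sqrt{1-|\varphi(\xi)|^2}=2^{-1/2}\big\|1-e^{i\xi(X-X')}\big\|_{L^2(\P)},
\]
where $X,X'$ are independent with characteristic function $\varphi$. The function $\rho$ is even and subadditive, and $|\varphi|^2\le e^{-\rho^2}$.

The following proof combines Hal\'asz's use of the level sets of $\rho$ \cite{Hal} with Ball's use of H\"older's inequality \cite{Ball}. A similar combination bounds the densities of weighted sums in \cite{RV}.

\begin{proof}[Proof of \eqref{eq:prop}]
Let $I=\|\varphi_0\|_{(2)}^2$ and let $\rho$ correspond to $\varphi_0$. For $0<s\le\frac12$, dilation by the integer $\lfloor1/(2s)\rfloor\ge1/(4s)$ maps $\{\rho\le s\}$ into $\{\rho\le\frac12\}$. Therefore $\m\{\rho\le s\}\le\frac43(4s)^\kappa I$. For real $n\ge1$ we deduce
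\[
\int|\varphi_0|^{2n}\d\m\le\big(\tfrac34\big)^{n-1}I+\int_0^\infty e^{-u}\,\m\big\{\rho\le\min(\tfrac12,\sqrt{u/n})\big\}\d u\le Cn^{-\kappa/2}I .
\]
H\"older's inequality with the weights $\theta_i=W_i^2/V_t$ then gives
\[
\int\prod_i|\varphi_0(W_i\xi)|^2\d\m\le\prod_i\big(CW_i^{-\kappa}\theta_i^{\kappa/2}I\big)^{\theta_i}=CV_t^{-\kappa/2}I .
\]
By \eqref{eq:tree} and Jensen's inequality, it remains to bound $\E V_t^{-\kappa/2}$. Since $\Phi(\xi)\ge e^{-\xi^2/2}$, formula \eqref{eq:tree} for $\Phi$ gives $\E e^{-V_t\xi^2/2}\le\Phi(\xi)$. Integrating against $\m$ yields $\E V_t^{-\kappa/2}\le C(\ell)$.
\end{proof}

In particular $\|\psi(t)\|_{(2)}$ and $\|\psi(t)\|_{(4)}$ are bounded in time. Since $\varphi^2-\Phi^2=2\Phi\psi+\psi^2$, equation \eqref{eq:duh} gives, for $p=2,4$ and $\alpha_p=1+\frac{\kappa}{4p}$,
\begin{equation}\label{eq:D}
\|\psi(t)\|_{(p)}\le e^{-\alpha_pt}\|\psi_0\|_{(p)}+2^{\kappa/p}\int_0^te^{-\alpha_p(t-\tau)}\Big(C[\psi(\tau)]+\|\psi(\tau)^2\|_{(p)}\Big)\d\tau .
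\end{equation}
Note that $\alpha_2=\frac98+\frac\ell4$ and $\|\psi^2\|_{(2)}=\|\psi\|_{(4)}^2$. Our task is therefore to estimate $\|\psi(t)\|_{(4)}$.

\section{Regularity estimates}\label{sec:reg}

Without \eqref{eq:decay}, the modulus of $\varphi_0$ may return close to one at very large frequencies, so no pointwise barrier is available. We show instead that the factors in \eqref{eq:tree} are rarely large all at once.

\subsection{Resonant frequencies}
Let $\mathcal K$ be the class of characteristic functions for which
\[
\tfrac12|\xi|\le\rho(\xi)\le|\xi|\qquad\text{when }|\xi|\le1 .
\]
If \eqref{eq:norm} holds and $[\psi_0]\le\frac1{20}$, then $\varphi_0\in\mathcal K$. Indeed, the upper bound follows from the unit variance. The function $(1-\Phi^2)/\xi^2$ decreases on $(0,\infty)$, so on $[-1,1]$ we have $\rho^2\ge1-\Phi^2-2|\psi_0|\ge(1-4e^{-2}-\frac15)\xi^2\ge\frac14\xi^2$.

The key lemma adapts the ordering argument behind the inequality $|A+2\cdot A|\ge3|A|-2$ for sums of dilates \cite{Nat,Bukh}.

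\begin{lem}[\textit{\textbf{Resonance lemma}}]\label{lem:res}
Let $\varphi\in\mathcal K$ and $R\ge1$, and let $m\ge1$ and $K\ge0$ be integers. The set
\[
B=\Big\{\eta\ge2^KR:\ \rho(\eta)\le\frac1{16m},\quad\rho(2^{-r}\eta)\le\frac1{8K}\ \text{ for }1\le r\le K\Big\}
\]
satisfies
\[
\m(B)\le2^\kappa m^{-\kappa-1}2^{-K}\int_R^\infty|\varphi|^4\d\m .
\]
\end{lem}

\begin{proof}
Consider two points of $B$ at distance $\Delta\le2^K$. If $2^{-r}\Delta\le1$ for some $1\le r\le K$, then $2^{-r}\Delta\le2\rho(2^{-r}\Delta)\le\frac12$. Descending from $r=K$ we get $\Delta\le1$, and then $\Delta\le2\rho(\Delta)\le\frac1{4m}$.

Put $\eta_0=0$ and $\eta_n=\min(B\cap[\eta_{n-1}+2^K,\infty))$, as long as this set is non-empty. The intervals $[\eta_n,\eta_n+\frac1{4m}]$, $n\ge1$, cover $B$. Hence
\begin{equation}\label{eq:cover}
\m(B)\le\frac{2^{2\ell}}{4m}\sum_{n\ge1}\eta_n^{2\ell}.
\end{equation}
Let $U=2m-2^{-K}$. For $n\ge1$ and each of the $m2^K$ numbers $u\in2^{-K}\Z\cap[m,2m)$, set
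\[
x_{n,u}=u\eta_n+(U-u)\eta_{n-1}=U\eta_{n-1}+u(\eta_n-\eta_{n-1}).
\]
For fixed $n$ these points lie in $[U\eta_{n-1}+1,U\eta_n]$ and have spacing at least one. So all the $x_{n,u}$ are at mutual distance at least one. Also $x_{n,u}\ge m\eta_n\ge R$.

Write $u=u_0+\sum_{r=1}^Ku_r2^{-r}$ with $u_0\in\Z$ and $u_r\in\{0,1\}$. Then $U-u=(2m-1-u_0)+\sum_{r=1}^K(1-u_r)2^{-r}$. Thus $x_{n,u}$ is the sum of $2m-1$ elements of $B\cup\{0\}$ and of one element of $2^{-r}(B\cup\{0\})$ for each $1\le r\le K$. By subadditivity, $\rho(x_{n,u})\le\frac14$. On $[x_{n,u},x_{n,u}+\frac14]$ we therefore have $\rho\le\frac12$ and $|\varphi|^4\ge\frac12$. Consequently
\[
\int_R^\infty|\varphi|^4\d\m\ge\frac18\,m2^K\sum_{n\ge1}(m\eta_n)^{2\ell}.
\]
Comparison with \eqref{eq:cover} ends the proof.
\end{proof}

For a finite binary tree $\T$ with $N$ leaves, leaf depths $d_i$ and height $D$, let $Z(\T)$ be the least constant such that
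\begin{equation}\label{eq:Z}
\int_{2^DR}^\infty\prod_i|\varphi(2^{-d_i}\xi)|^4\d\m\le Z(\T)\int_R^\infty|\varphi|^4\d\m\qquad\text{for all }\varphi\in\mathcal K,\ R\ge1 .
\end{equation}
We may keep only a leaf of least depth, for which $2^{d_i}\le N$. We may also keep only one of the two subtrees $\T',\T''$ attached to the root. This gives
\begin{equation}\label{eq:Zrec}
Z(\T)\le N^\kappa,\qquad Z(\T)\le2^\kappa\min\big(Z(\T'),Z(\T'')\big).
\end{equation}

\begin{lem}\label{lem:Y}
Let $Y_t=\big(e^{-\kappa t/4}Z(\T_t)\big)^{1/4}$. For every $\mu\in(0,\nu_*/2)$ we have $e^{\mu t}\,\E Y_t\to0$.
\end{lem}

\begin{proof}
\textit{$\bullet$ Typical trees.} We first show that
\begin{equation}\label{eq:typ}
\P(Y_t>e^{-\mu t})\to0 .
\end{equation}
Fix $x_1\in(\frac12,c_*)$ and $0<2\e<\min_{[1/2,x_1]}\gamma$. Put
\[
j=\lceil t/2\rceil,\qquad K=\lfloor x_1t\rfloor-j,\qquad m=\big\lceil e^{(\gamma(1/2)/2-\e)t}\big\rceil .
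\]
By Lemma \ref{lem:profile}, with probability tending to one, $n_j(t)\ge\frac14m^2e^{\e t}$ and $n_{j+r}(t)\ge e^{\e t}$ for $1\le r\le K$. In particular $D_t\ge j+K$.

Substitute $\eta=2^{-j}\xi$ in \eqref{eq:Z}, so that $\eta\ge2^KR$. Suppose that $\eta\notin B$. We keep one factor of depth $j$ and use $|\varphi|^4\le e^{-\rho^2}$ for the others. For large $t$, this bounds the integrand by $e^{-t^2}|\varphi(\eta)|^4$. On $B$ we use Lemma \ref{lem:res}, and we obtain
\[
Z(\T_t)\le2^{\kappa j}\big(2^\kappa m^{-\kappa-1}2^{-K}+e^{-t^2}\big).
\]
Since $\gamma(\frac12)=\log2-\frac12$, this means that
\[
Y_t^4\le C\exp\Big(-\big(x_1\log2-\tfrac14-(\kappa+1)\e\big)t\Big).
\]
Taking $x_1$ close to $c_*$ and $\e$ small proves \eqref{eq:typ}.

\smallskip\noindent
\textit{$\bullet$ Expectation.} Let $y(t)=e^{\mu t}\E Y_t$, which is locally bounded by \eqref{eq:Zrec}. If $Y',Y''$ are independent copies of $Y_\tau$, then $\min(Y',Y'')\le e^{-\mu\tau}+Y'\1_{Y''>e^{-\mu\tau}}$. We condition on the first split and use \eqref{eq:Zrec}. As $\mu<1$, we get
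\[
y(t)\le1+2^{\kappa/4}\int_0^te^{-(1-\mu)(t-\tau)}\Big(1+\P(Y_\tau>e^{-\mu\tau})\,y(\tau)\Big)\d\tau .
\]
By \eqref{eq:typ} this implies $\sup_{[0,t]}y\le C+\frac12\sup_{[0,t]}y$, with $C$ independent of $t$. So $y$ is bounded. The claim follows because $\mu<\nu_*/2$ is arbitrary.
\end{proof}

\subsection{Relaxation in Sobolev norms -- Proof of Theorem \ref{theo:univ}}
We set $X(t)=\|\psi(t)\|_{(4)}$.

\begin{prp}\label{prp:step}
Let $0<\mu<\nu_*/2$. There are $T,C>0$, depending only on $\ell$ and $\mu$, such that every $g_0\in H^\ell$ with \eqref{eq:norm} and $[\psi_0]\le\frac1{20}$ satisfies
\[
X(T)\le e^{-\mu T}X(0)+C[\psi_0].
\]
\end{prp}

\begin{proof}
By Lemma \ref{lem:Y} we can fix $T$ with $\E Y_T\le\vartheta:=\frac14e^{-\mu T}$.

\smallskip\noindent
\textit{$\bullet$ Small data.} The function $\psi_0$ is $2$-Lipschitz. If $|\psi_0(\xi_0)|=s$ with $\xi_0>0$, then $|\psi_0|\ge s/2$ on $[\xi_0,\xi_0+s/4]$. Hence $\|\psi_0\|_{L^\infty}^{4+\kappa}\le CX(0)^4$. By Lemma \ref{lem:low}, there is $\e_0>0$ such that $X(0)\le\e_0$ implies $2^{\kappa/4}\|\psi(\tau)\|_{L^\infty}\le1-\mu$ on $[0,T]$. In that case the claim follows from \eqref{eq:D} with $p=4$ and Gronwall's lemma.

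\smallskip\noindent
\textit{$\bullet$ Large data.} Assume that $X(0)>\e_0$. Then $\|\varphi_0\|_{(4)}\le AX(0)$ with $A=1+\|\Phi\|_{(4)}/\e_0$. Choose $R\ge1$ and $L\ge0$ such that
\[
\|\Phi\1_{\xi\ge R}\|_{(4)}\le\vartheta\e_0,\qquad A\,\E\big[N_T^{\kappa/4}\1_{D_T>L}\big]\le\vartheta .
\]
We apply Minkowski's inequality to \eqref{eq:tree}. On $\{D_T\le L\}$ we use \eqref{eq:Z}, and on the complement we keep a leaf of least depth. This gives
\[
\|\varphi(T)\1_{\xi\ge2^LR}\|_{(4)}\le\E Y_T\,\|\varphi_0\1_{\xi\ge R}\|_{(4)}+\vartheta X(0)\le3\vartheta X(0).
\]
Therefore $\|\psi(T)\1_{\xi\ge2^LR}\|_{(4)}\le4\vartheta X(0)$. The frequencies below $2^LR$ contribute at most $C[\psi(T)]\le C[\psi_0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:univ}]
We have already proved \eqref{eq:prop}. Since $\|g(t)-\H\|_{H^\ell}\le C(\|\psi(t)\|_{(2)}+[\psi(t)])$, it suffices to estimate $\|\psi(t)\|_{(2)}$. We may assume $\nu\ge1$, and we fix $\mu$ with $\nu<2\mu<\nu_*$.

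Suppose that $[\psi_0]\le\frac1{20}$, a condition which persists in time. Proposition \ref{prp:step} gives
\[
X((n+1)T)\le e^{-\mu T}X(nT)+C[\psi(nT)] .
\]
For $nT\le t\le(n+1)T$, we have $X(t)\le C(X(nT)+[\psi(nT)])$ by \eqref{eq:D}, the bound $|\psi|\le2$ and Gronwall's lemma. As $[\psi(t)]\to0$, we obtain $X(t)\to0$, and then $\|\psi(t)\|_{(2)}\to0$ by \eqref{eq:D}. Every solution eventually satisfies $[\psi(t)]\le\frac1{20}$, so convergence in $H^\ell$ always holds.

Suppose now that $\delta\le\frac1{20}$. We have $[\psi(t)]\le\delta e^{-\sigma_kt}$ and $\mu-\sigma_k>\frac14$, so the recursion gives $X(t)\le C(e^{-\mu t}X(0)+\delta e^{-\sigma_kt})$. Since $X(0)^2\le2\|\psi_0\|_{(2)}$, we get
\[
\|\psi(t)^2\|_{(2)}=X(t)^2\le C\big(e^{-2\mu t}\|\psi_0\|_{(2)}+\delta e^{-\sigma_kt}\big).
\]
We insert this in \eqref{eq:D} with $p=2$. Because $\nu\le\alpha_2$ and $\nu<2\mu$, the result is
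\begin{equation}\label{eq:small}
\|\psi(t)\|_{(2)}\le C\big(e^{-\nu t}\|\psi_0\|_{(2)}+\delta e^{-\sigma_kt}\big).
\end{equation}

Finally let $\delta>\frac1{20}$. For $t\le t_0$ we have $1\le20\delta e^{-\sigma_kt}$, so \eqref{eq:prop} gives
\[
\|\psi(t)\|_{(2)}\le C\big(\|\psi_0\|_{(2)}+1\big)\le C'\big(\|\psi_0\|_{(2)}+\delta e^{-\sigma_kt}\big).
\]
For $t\ge t_0$ we have $[\psi(t)]\le\frac1{20}e^{-\sigma_k(t-t_0)}$. Thus \eqref{eq:small} applies from time $t_0$ on, with $\frac1{20}$ in place of $\delta$. This proves \eqref{eq:univ}.
\end{proof}

\section{Linear analysis: spectral gap and spectrum}\label{sec:lin}

We write $\L=\mathscr T+\mathscr K$, with $\mathscr Kh=4(h*\H)(2x)$. The operator $\mathscr T$ generates the group $e^{t\mathscr T}h=e^{-5t/4}h(e^{-t/4}\cdot)$, which multiplies the $L^1$ norm by $e^{-t}$. The operator $\mathscr K$ is bounded on $\Y$, because $\H\in L^1(\w_a)$. So $\L$ generates a group, and its spectrum lies in a vertical strip. For $t\ge0$ the Dyson series reads
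\begin{equation}\label{eq:dyson}
\widehat{S(t)h}(\xi)=e^{-t}\sum_{n\ge0}2^n\,\widehat h(2^{-n}e^{t/4}\xi)\int_{0<\tau_1<\dots<\tau_n<t}\ \prod_{j=1}^n\Phi(2^{-j}e^{\tau_j/4}\xi)\d\tau .
\end{equation}

\subsection{The endpoint estimate -- Proof of Theorem \ref{theo:gap}}
Let $F$ be either $\H$ or the standard Gaussian density. The function
\[
x\mapsto F(x-y)-F(x)+yF'(x)-\tfrac12y^2F''(x)
\]
has $L^1(\w_a)$ norm at most $C|y|^3$ for $|y|\le1$, and at most $C|y|^a$ for $|y|\ge1$. Integrating against $h(y)$ gives
\begin{equation}\label{eq:conv}
\|h*F\|_{L^1(\w_a)}\le C|h|_a,\qquad h\in\Y .
\end{equation}
By scaling, $|h*F|_a\le C|h|_a$ holds with one constant for all centred Gaussians, and hence for all their mixtures.

Now $\H(x)=\frac2\pi\int_0^\infty ue^{-u}e^{-ux^2}\d u$ is such a mixture, and so is any convolution of dilates of $\H$. We deduce from \eqref{eq:dyson} that
\[
|S(t)h|_a\le Ce^{-t}\sum_{n\ge0}\frac{(2t)^n}{n!}\big(2^{-n}e^{t/4}\big)^a|h|_a=Ce^{-\sigma_at}|h|_a .
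\]
Duhamel's formula and \eqref{eq:conv} with $F=\H$ then give
\[
\|S(t)h\|_{L^1}\le e^{-t}\|h\|_{L^1}+C\int_0^te^{-(t-\tau)}|S(\tau)h|_a\d\tau\le Ce^{-\sigma_at}\|h\|_{L^1(\w_a)}.
\]
This proves the upper bound. The lower bound follows from the spectral inclusion theorem and Theorem \ref{theo:spec}, since $-\sigma_a=\lambda(0,0)\in\Sigma_a$. \qed

\subsection{The spectrum -- Proof of Theorem \ref{theo:spec}}
For $\lambda\notin\Gamma_a$, let $\mathcal N(\lambda)$ be the number of roots of $\chi(z)=\lambda$ with $\Re z>a$, counted with multiplicity. The complement of $\Gamma_a$ is the disjoint union of $\Pi_a$ and the open sets
\begin{align*}
\Omega_+&=\{\Re\lambda>-\sigma_a\}\cup\{\lambda(\theta,y):\dist(y,2\pi\Z)>|\beta_a(\theta)|\},\\
\Omega_-&=\{\Re\lambda<\tfrac a4-1-2^{1-a}\}\cup\{\lambda(\theta,y):\dist(y,2\pi\Z)<\beta_a(\theta)\},
\end{align*}
where $0\le\theta\le\pi$. On $[0,\pi)$ the function $\beta_a$ is convex, vanishes at $0$ and satisfies $|\beta_a|<\pi$. It follows that $\Omega_\pm$ are connected. The set $\Pi_a$ consists of the vertical translates of one connected loop if $\beta_a'(0)<0$, that is if $a<k_*$, and is empty otherwise. Note also that $\frac a4-1-2^{1-a}>-1$.

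\begin{lem}\label{lem:N}
We have $\mathcal N=0$ on $\Omega_-$, $\mathcal N=1$ on $\Omega_+$ and $\mathcal N=2$ on $\Pi_a$.
\end{lem}

\begin{proof}
Roots with $\Re z\ge a$ satisfy $|z-4(1+\lambda)|<2$. By Rouch\'e's theorem, $\mathcal N$ is locally constant off $\Gamma_a$ and equals one for large real $\lambda$. It vanishes on $\Omega_-$, because $\Re\chi(z)\ge\frac a4-1-2^{1-a}$ for $\Re z\ge a$.

Let $a<k_*$. As the real number $\lambda$ decreases through $-\sigma_a$, it passes from $\Omega_+$ into a loop. At $\lambda=-\sigma_a$ the only root on the line $\Re z=a$ is $z=a$. This root enters the half-plane because $\chi'(a)<0$, so $\mathcal N=2$ in this loop. The identity $\chi(z+\frac{2\pi i}{\log2})=\chi(z)+\frac{2\pi i}{4\log2}$ handles the other loops.
\end{proof}

For $\lambda\notin\Gamma_a$ we introduce the operator with constant coefficients
\[
Pv(r)=\tfrac14v'(r)+\big(\tfrac a4-1-\lambda\big)v(r)+2^{1-a}v(r-\log2).
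\]
Its symbol is $\chi(a+i\tau)-\lambda$. The reciprocal of the symbol belongs to $H^1(\R)$, so it is the Fourier transform of some $G\in L^1(\R)$. Convolution with $G$ inverts $P$ on $L^1$ and on $L^\infty$.

With $\omega=4(1+\lambda)$, the equation $\L h=\lambda h$ becomes, for $\psi=\widehat h(\pm\,\cdot)$,
\begin{equation}\label{eq:ode}
\xi\psi'(\xi)-\omega\psi(\xi)+8\Phi(\xi/2)\psi(\xi/2)=0,\qquad\xi>0 .
\end{equation}
Let $\mathcal S_a(\lambda)$ be the space of solutions which are $O(\xi^a)$ as $\xi\to0$. Since \eqref{eq:ode} is a delay equation, a solution on an interval $(0,\xi_0)$ extends uniquely to $(0,\infty)$.

\begin{lem}\label{lem:ode}
Let $\lambda\notin\Gamma_a$. Then $\dim\mathcal S_a(\lambda)=\mathcal N(\lambda)$. If $\Re\lambda>-1$, the bounded elements of $\mathcal S_a(\lambda)$ form a subspace of dimension $(\mathcal N(\lambda)-1)_+$, and they decay exponentially at infinity.
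\end{lem}

\begin{proof}
\textit{$\bullet$ Behaviour at zero.} For $r<0$, Jordan's lemma and the residue theorem show that $G(r)$ is a combination of the $\mathcal N(\lambda)$ functions
\begin{equation}\label{eq:exp}
r^je^{(z-a)r},\qquad\chi(z)=\lambda,\quad\Re z>a,\quad0\le j<\text{multiplicity of }z .
\end{equation}
These functions solve $Pv=0$. Conversely, let $v$ be a bounded solution of $Pv=0$ on $(-\infty,r_0]$. Let $\zeta$ be smooth, equal to $1$ near $-\infty$ and supported in $(-\infty,r_0)$. Then $\zeta v=G*P(\zeta v)$, and $P(\zeta v)$ has compact support. So $v$ is a combination of the functions \eqref{eq:exp} near $-\infty$, and hence on $(-\infty,r_0]$.

For $v(r)=e^{-ar}\psi(e^r)$, equation \eqref{eq:ode} reads $Pv=Qv$, where
\[
Qv(r)=2^{1-a}\big(1-\Phi(e^r/2)\big)v(r-\log2),\qquad 1-\Phi(e^r/2)=O(e^{2r}).
\]
If $r_0$ is sufficiently negative, the map $v\mapsto v-G*(\1_{r<r_0}Qv)$ is an automorphism of the space of bounded continuous functions on $(-\infty,r_0]$. It takes the solutions of $Pv=Qv$ onto those of $Pv=0$. This proves the first claim.

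\smallskip\noindent
\textit{$\bullet$ Behaviour at infinity.} The function $y=\xi^{-\omega}\psi$ solves
\begin{equation}\label{eq:y}
y'(\xi)=-2^{3-\omega}\xi^{-1}\Phi(\xi/2)\,y(\xi/2).
\end{equation}
By Gronwall's lemma $y$ is bounded on $[1,\infty)$. It therefore converges exponentially fast to a limit $\mathsf c(\psi)$. When $\Re\omega>0$, the solution $\psi$ is bounded if and only if $\mathsf c(\psi)=0$, and then it decays exponentially. It remains to show that $\mathsf c\ne0$ on $\mathcal S_a(\lambda)$ when $\mathcal N(\lambda)\ge1$.

Let $z$ be a root with largest real part. Substitution in \eqref{eq:ode} shows that
\begin{equation}\label{eq:frob}
\psi_z(\xi)=\xi^ze^{-\xi}\sum_{n\ge0}b_n\frac{\xi^n}{n!},\qquad b_n=\prod_{j=1}^n\frac{j\,(1-2^{3-z-j})}{j+z-\omega+2^{3-z-j}},
\end{equation}
belongs to $\mathcal S_a(\lambda)$. The denominators equal $4(\chi(z+j)-\lambda)$, so they do not vanish. The numerators do not vanish either, since $\Re z>2$. The $j$-th factor is $1+(\omega-z)/j+O(j^{-2})$, so $b_n\sim b\,n^{\omega-z}$ for some $b\ne0$. The Poisson weights $e^{-\xi}\xi^n/n!$ concentrate on $|n-\xi|\le\xi^{2/3}$, and the other terms contribute less than any power of $\xi$. Hence $\mathsf c(\psi_z)=b\neq0$.
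\end{proof}

\begin{lem}\label{lem:below}
If $\lambda\in\Omega_+$ or $\Re\lambda<-1$, then $\L-\lambda$ is bounded below on $\Y$.
\end{lem}

\begin{proof}
Otherwise there are $h_n\in\mathscr D(\L)$ of norm one with $(\L-\lambda)h_n\to0$. In particular $xh_n'$ is bounded in $L^1(\w_a)$.

The functions $\widehat h_n$ are uniformly Lipschitz and bounded by $\min(1,|\xi|^a)$. On each half-line, any locally uniform limit is a bounded element of $\mathcal S_a(\lambda)$. It vanishes by Lemmas \ref{lem:N} and \ref{lem:ode}. Thus $\widehat h_n\Phi\to0$ in $L^1$, and $\mathscr Kh_n\to0$ uniformly. As $\mathscr Kh_n$ is bounded in $L^1(\w_a)$, it also tends to zero in $L^1$. It follows that
\[
|1+\Re\lambda|\,\|h_n\|_{L^1}\le\|(\mathscr T-\lambda)h_n\|_{L^1}\to0 .
\]

For fixed $y$ and large $R$, we split at $|x|=R$ and use the bound on $xh_n'$ outside. This gives
\[
\|h_n(\cdot-y)-h_n\|_{L^1(\w_a)}\le2\w_a(R)\|h_n\|_{L^1}+C_y/R .
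\]
So the left-hand side tends to zero. It is also bounded by $2\w_a(y)$, and dominated convergence yields $h_n*\H-h_n\to0$ in $L^1(\w_a)$. Therefore
\[
\big|(\mathscr T-\lambda)h_n+4h_n(2\,\cdot)\big|_a\to0 .
\]
For $v_n^\pm(r)=e^{-(a+1)r}h_n(\pm e^{-r})$ this says that $Pv_n^\pm\to0$ in $L^1(\R)$. Hence $v_n^\pm\to0$ in $L^1(\R)$, that is, $|h_n|_a\to0$. Together with $\|h_n\|_{L^1}\to0$, this contradicts the normalisation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:spec}]
\textit{$\bullet$ The resolvent set.} Boundary points of the spectrum are approximate eigenvalues. By Lemma \ref{lem:below} there are none in the connected sets $\Omega_+$ and $\{\Re\lambda<-1\}$. Both sets meet the resolvent set, so they are contained in it. Their union is the complement of $\Sigma_a$.

\smallskip\noindent
\textit{$\bullet$ The loops.} Let $\lambda\in\Pi_a$. The bounded elements of $\mathcal S_a(\lambda)$ are the multiples of one function $\psi\ne0$. For $a'>a$ close to $a$, the spaces $\mathcal S_{a'}(\lambda)\subset\mathcal S_a(\lambda)$ have the same dimension, so $\psi=O(\xi^{a'})$. By \eqref{eq:ode}, every $(\xi\p_\xi)^n\psi$ is $O(\xi^{a'})$ at zero and decays exponentially at infinity.

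Extend $\psi$ by zero to $\xi\le0$ and decompose it with a smooth dyadic partition of unity. The piece at scale $2^j$ is the Fourier transform of an element of $\Y$. The norm of this element is $O(2^{j(a'-a)})$ as $j\to-\infty$ and decays rapidly as $j\to+\infty$. So $\psi=\widehat h$ with $h\in\Y$ and $\L h=\lambda h$. By \eqref{eq:taylor}, the eigenspace is spanned by $h(x)$ and $h(-x)$.

\smallskip\noindent
\textit{$\bullet$ The rest of the spectrum.} By Lemmas \ref{lem:N} and \ref{lem:ode}, $\Omega_-$ contains no eigenvalue. We show that $\L-\lambda$ is not onto if $\lambda\in\Omega_-$ and $\Re\lambda>-1$. Take $R$ with $8\int_R^\infty\xi^{-1}\Phi(\xi/2)\d\xi\le\frac13$, and $0\le\zeta\in C_c^\infty(R,2R)$ with integral one. Define $f\in\Y$ by $\widehat f=\frac14\xi^{\omega+1}\zeta$, and suppose that $(\L-\lambda)h=f$.

Since $\mathcal S_a(\lambda)=\{0\}$, the function $y=\xi^{-\omega}\widehat h$ vanishes on $(0,R)$. It solves \eqref{eq:y} with $\zeta$ added to the right-hand side. Hence $|y|\le\frac32$ everywhere, and $|y-1|\le\frac12$ for $\xi\ge2R$. Then $\widehat h$ is unbounded, which is impossible. The spectrum thus contains the closure of $\Pi_a\cup(\Omega_-\cap\{\Re\lambda>-1\})$, which is $\Sigma_a$.

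\smallskip\noindent
\textit{$\bullet$ There is no eigenvalue on $\Gamma_a$.} Let $\L h=\lambda h$ with $\lambda\in\Gamma_a$, and let $\psi=\widehat h(\pm\,\cdot)$. Taylor's formula and dominated convergence give $\psi=o(\xi^a)$ at zero. Choose $2<a''<a<a'<3$ such that all roots with $a''\le\Re z\le a'$ lie on the line $\Re z=a$.

Define $P,Q,G$ and $v$ with $a'$ in place of $a$. Then $Qv$ is bounded on $r<0$. The function $u=v-G*(\1_{r<0}Qv)$ solves $Pu=0$ there and is $o(e^{(a-a')r})$ as $r\to-\infty$. By the first step of the proof of Lemma \ref{lem:ode}, applied with $a''$, it is a combination of functions $r^je^{(z-a')r}$ with $\Re z\ge a$. The little-$o$ bound excludes the terms with $\Re z=a$. So $v$ is bounded near $-\infty$, and $\psi$ is a bounded element of $\mathcal S_{a'}(\lambda)$. Since $\lambda\in\overline{\Omega_+}$, at most one root has $\Re z>a'$. Lemma \ref{lem:ode} gives $\psi=0$.
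\end{proof}

\section{Optimality of the exponents}\label{sec:opt}

\subsection{Three obstructions -- Proof of Theorem \ref{theo:main}}
If (ii) holds, then (i) follows from \eqref{eq:taylor} and Theorem \ref{theo:univ}, both used with the exponent $\min(k,k_*)$. Conversely, assume (i).

For $L>0$, define $h_L$ by $\widehat h_L(\xi)=(L\xi)^4e^{-(L\xi)^2}$. For small $\e$ the datum $\H+\e h_L$ satisfies \eqref{eq:norm}. By \eqref{eq:duh} and Gronwall's lemma, $\psi(t)/\e\to\widehat{S(t)h_L}$ uniformly as $\e\to0$. Fatou's lemma gives
\begin{equation}\label{eq:linest}
\|S(t)h_L\|_{H^\ell}\le C\big(e^{-\nu t}\|h_L\|_{H^\ell}+e^{-\sigma t}\|h_L\|_{L^1(\w_k)}\big),
\end{equation}
with $C$ independent of $L$ and $t$. For $h=h_L$, all terms in \eqref{eq:dyson} are non-negative.

\smallskip\noindent
\textit{$\bullet$ Concentrated perturbations.} The term $n=0$ gives $\|S(t)h_L\|_{\dot H^\ell}\ge e^{-\alpha_2t}\|h_L\|_{\dot H^\ell}$. As $L\to0$, we have $\|h_L\|_{H^\ell}\sim\|h_L\|_{\dot H^\ell}\to\infty$, while $\|h_L\|_{L^1(\w_k)}$ stays bounded. Hence $e^{-\alpha_2t}\le Ce^{-\nu t}$, and $\nu\le\frac98+\frac\ell4$.

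\smallskip\noindent
\textit{$\bullet$ Spread-out perturbations.} Let $2<b<\min(k,k_*)$ and $v=2^{1-b}\log2-\frac14>0$. Let $\pi_t$ be a Poisson process of rate $2^{1-b}$ with jump times $\tau_j$, and put $U_t=2^{-\pi_t}e^{t/4}$. Then \eqref{eq:dyson} can be written as
\[
\widehat{S(t)h_L}(\xi)=e^{-\sigma_bt}\,\E\Big[U_t^{-b}\,\widehat h_L(U_t\xi)\prod_{\tau_j\le t}\Phi(U_{\tau_j}\xi)\Big].
\]
Almost surely $t^{-1}\log U_t\to-v$ and $\sum_jU_{\tau_j}^2<\infty$. Take $L=e^{(v-\e)t}$ with $0<\e<v$. For a suitable $A$ and all large $t$, the event
\[
\Big\{e^{-2\e t}\le LU_t\le1,\quad\sum_jU_{\tau_j}^2\le A\Big\}
\]
has probability at least $\frac12$. Using $\Phi(\xi)\ge e^{-\xi^2/2}$, we find $\widehat{S(t)h_L}\ge cL^be^{-(\sigma_b+8\e)t}$ on $[1,2]$.

The right-hand side of \eqref{eq:linest} is at most $CL^ke^{-\sigma t}$. Letting $t\to\infty$ and then $\e\to0$ gives $\sigma\le\sigma_b+(k-b)v$. As $b\uparrow\min(k,k_*)$, the product $(k-b)v$ tends to zero. Hence $\sigma\le\sigma_{\min(k,k_*)}$.

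\smallskip\noindent
\textit{$\bullet$ Data close to a lattice.} For $0<\e<1$, let
\[
\varphi_0(\xi)=\cos^2(s\xi)\,e^{-\e^2\xi^2/2},\qquad s=\sqrt{(1-\e^2)/2}.
\]
These data satisfy \eqref{eq:norm} and are bounded in $L^1(\w_k)$. Moreover $\|g_0-\H\|_{H^\ell}^2\le C\e^{-\kappa}$.

Fix a large $t$ and let $J=\lceil c_*t-\frac14\log t\rceil$. By Lemma \ref{lem:height} and $\E V_t=1$, the event $\{D_t\le J,\ V_t\le4\}$ has probability at least $\frac12$. On this event, $\prod_i\cos^2(sW_i\xi)$ has the period $\varpi=\pi2^Je^{-t/4}/s$. It is also at least $1-s^2V_t\xi^2\ge\frac12$ for $|\xi|\le\frac12$. Since $\varphi_0\ge0$, formula \eqref{eq:tree} gives
\[
\varphi(t,\xi)\ge\tfrac14e^{-2\e^2\xi^2}\qquad\text{whenever }\dist(\xi,\varpi\Z)\le\tfrac12 .
\]
Summing over these intervals, we obtain with $c>0$ independent of $t$ that
\[
\liminf_{\e\to0}\e^\kappa\|g(t)-\H\|_{H^\ell}^2\ge2c\,2^{-J}e^{t/4}\ge c\,t^{(\log2)/4}e^{-2\nu_*t}.
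\]
By \eqref{eq:main} the left-hand side is at most $Ce^{-2\nu t}$. Hence $\nu<\nu_*$. \qed

\begin{rem}\label{rem:wait}
No estimate \eqref{eq:main} with $\nu>0$ holds with $C$ independent of $M$. Take $\varphi_0(\xi)=(1-\eta)\Phi(\e\xi)+\eta\Phi(A\xi)$, where $(1-\eta)\e^2+\eta A^2=1$. Then
\[
\varphi(t,\xi/\e)\ge\E\Big[(1-\eta)^{N_t}\prod_i\Phi(W_i\xi)\Big],
\]
and the right-hand side increases to $\Phi(\xi)$ as $\eta\to0$. Multiply \eqref{eq:main} by $\e^{\kappa/2}$, then let $\e\to0$ and $\eta\to0$, in this order. We get $1\le Ce^{-\nu t}$ for all $t$, which is absurd. These data satisfy \eqref{eq:decay}. So the constant written $C(\sigma,\ell,k)$ in \cite[Theorem 1.4]{ABCLT} has to depend on the datum, as it does in the proof given there.
\end{rem}

\subsection{Additional consequences}
The method also applies when the post-collisional velocities are $qx+\bar qy$ and $\bar qx+qy$, where $0<q\le\frac12$ and $\bar q=1-q$. The self-similar equation is then
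\begin{equation}\label{eq:q}
\p_t\varphi=q\bar q\,\xi\p_\xi\varphi+\varphi(q\xi)\varphi(\bar q\xi)-\varphi ,
\end{equation}
and $\Phi$ is still stationary.

\begin{prp}
For \eqref{eq:q}, redefine $\sigma_k=1-kq\bar q-q^k-\bar q^k$. Then Theorem \ref{theo:univ} holds with $\nu=\sigma_k$ and with constants which may also depend on $q$ and $k$. The upper bound of Theorem \ref{theo:gap} holds as well.
\end{prp}

\begin{proof}
Replace $2^{-d_i}$ by the product of the factors $q,\bar q$ along the branch of the leaf $i$. Replace $e^{t/4}$ by $e^{q\bar qt}$ and $2^D$ by $q^{-D}$. We still have $\E\sum_iW_i^k=e^{-\sigma_kt}$ and $\sigma_2=\sigma_3=0$. Lemma \ref{lem:low}, estimate \eqref{eq:prop} and the upper bound of Theorem \ref{theo:gap} therefore keep their proofs. Inequality \eqref{eq:D} holds with $\alpha_p=1$ and other constants, by the Cauchy--Schwarz inequality. In \eqref{eq:Zrec}, $\kappa$ becomes $\kappa\log_2(1/q)$.

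Only \eqref{eq:typ} needs a new argument. Let $v\in(0,1)$ be the derivative of $k\mapsto\sigma_k$ at $k=2$, and let $0<2\e<v$. For $b>2$ close to $2$, the quantity
\[
\E\sum_iW_i^2\1_{W_i>e^{-(v-\e)t}}\le e^{((b-2)(v-\e)-\sigma_b)t}
\]
is exponentially small. With probability tending to one, $V_t\ge1/t$ and $D_t\le5t$, so that the weights take $O(t^2)$ values. With probability tending to one, some value $W\in[q^{5t},e^{-(v-\e)t}]$ is then shared by at least $t^{-4}W^{-2}$ leaves. Lemma \ref{lem:res} with $K=0$ and $m=\lceil e^{-\e t}/W\rceil$ gives, as before,
\[
Y_t^4\le W^{-\kappa}\big(2^\kappa m^{-\kappa-1}+e^{-t^2}\big)\le Ce^{-(v-(\kappa+2)\e)t}.
\]
So Lemma \ref{lem:Y} and Proposition \ref{prp:step} hold for $\mu<v/4$.

The derivative of $\sigma_k$ is convex, decreasing, and has a zero in $(2,3)$. Hence $\sigma_k<v/2$, and we can choose $2\mu>\sigma_k$. For $\delta\le\frac1{20}$, iterating Proposition \ref{prp:step} with $[\psi(t)]\le\delta e^{-\sigma_kt/2}$ gives $X(t)^2\le Ce^{-\sigma_kt}(\|\psi_0\|_{(2)}+\delta)$. We conclude as in the proof of Theorem \ref{theo:univ}.
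\end{proof}

We have not determined the best exponent $\nu$ when $q\neq\frac12$.

\appendix
\section{Height and profile of the Yule tree}\label{app}

Much more precise results than the following are known; see \cite{Dev,CKMR} and the references there. We include short proofs. The second uses an embedded Galton--Watson process, as in \cite{Big}.

\begin{lem}\label{lem:height}
With $J=\lceil c_*t-\frac14\log t\rceil$, we have $\P(D_t\ge J)\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
For large $t$ we have $J\ge4t$. By \eqref{eq:mom} and Stirling's formula, $\P(D_t\ge J)\le2\,\E n_J(t)\le Ct^{-1/2}e^{t\gamma(J/t)}$. The function $\gamma$ is concave, and $\gamma'(c_*)=\log(2/c_*)\in(-1,0)$. Hence $t\gamma(J/t)\le\frac14\log t$.
\end{proof}

\begin{lem}\label{lem:profile}
Let $\frac12<x_1<c_*$ and $\e>0$. With probability tending to one, $n_j(t)\ge e^{(\gamma(j/t)-\e)t}$ for all integers $j\in[t/2,x_1t]$.
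\end{lem}

\begin{proof}
Fix $x\in[\frac12,x_1]$ and $0<\e<\gamma(x)/4$. By compactness, it is enough to show that, with probability tending to one, $n_j(t)\ge e^{(\gamma(x)-3\e)t}$ for all $j$ with $j/t$ in some neighbourhood of $x$.

By \eqref{eq:mom}, there is an integer $m$ such that $\E n_m(T)\ge e^{(\gamma(x)-\e)T}>1$ for $T=m/x$. At each multiple of $T$, retain only the descendants of retained leaves whose depth has increased by exactly $m$. This defines a supercritical Galton--Watson process with bounded offspring. Its normalised size is a martingale bounded in $L^2$. So, for some $c>0$ and with positive probability, its $i$-th generation has at least $ce^{(\gamma(x)-\e)iT}$ members for all $i$. We start independent copies from all the leaves present at a fixed time $\tau$. If $\tau$ is large, one of them has this property with probability as close to one as we wish.

Let $\eta>0$ be small, and choose $t'\in\tau+T\mathbb N$ with $t'=(1-\eta)t+O(1)$. On the above event, at least $c'e^{(\gamma(x)-\e)(1-\eta)t}$ leaves at time $t'$ have a common depth $j'=x(1-\eta)t+O(1)$. Put $s=t-t'$. Independently for each of these leaves, its leftmost descendant at time $t$ has depth $j'+r$ with probability
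\[
e^{-s}s^r/r!\ge e^{-10s},\qquad0\le r\le5s .
\]
If $\eta$ is small and $t$ is large, $n_{j'+r}(t)$ thus dominates a binomial variable of mean at least $e^{(\gamma(x)-2\e)t}$. Chebyshev's inequality and a union bound give the required estimate for all these $r$. Since $0<x<5$, the corresponding depths cover all $j$ with $j/t$ in a neighbourhood of $x$.
\end{proof}

\end{document}
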